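# Maximal Chordal Subgraphs in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chordal spanning subgraph of a graph $G$ is *maximal* if no other chordal subgraph of $G$ contains it. In 1988, Dearing, Shier, and Warner showed how to find one in time $\mathcal O(\Delta m)$, where $m$ is the number of edges and $\Delta$ is the maximum degree. On dense graphs this is cubic in the number $n$ of vertices. We give a deterministic algorithm running in time $\mathcal O(m+n\log n)$, which is optimal for all graphs of at least logarithmic average degree. For any given $k$, the same bound holds for finding a subgraph that is maximal among the chordal subgraphs of treewidth at most $k$. We also show that testing whether a given chordal subgraph is maximal, or whether a given vertex is avoidable, is at least as hard as testing whether every edge of a graph lies in a triangle.

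## 1 Introduction

A *hole* is an induced cycle of length at least four, and a graph without holes is *chordal*. By a theorem of Dirac [11], every chordal graph can be built one vertex at a time, with each new vertex attached to a clique.

Beisegel, Chudnovsky, Gurvich, Milanič, and Servatius [3] studied how much of this structure is present in arbitrary graphs. They call a vertex *avoidable* if every induced three-vertex path centered at it lies on a hole. They observe that a graph search finds such a vertex in linear time, although the obvious method for testing a given vertex is much slower. Their conjecture on avoidable paths was proved by Bonamy, Defrain, Hatzel, and Thiebaut [6].

We pursue the algorithmic side of this theme: how quickly can an arbitrary graph be made chordal by an inclusion-minimal change? There are three classical kinds of change.

### 1.1 Adding edges and deleting vertices

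Adding a minimal set of edges gives a *minimal triangulation*. Avoidable vertices first arose in this setting [16], and they are exactly the vertices that are simplicial in some minimal triangulation [3].

Deleting a minimal set of vertices gives a maximal induced chordal subgraph. Balas and Yu [2] compute one in linear time by a graph search and use it in their algorithm for the maximum clique problem.

### 1.2 Deleting edges

Deleting a minimal set of edges gives a *maximal chordal subgraph*. Such subgraphs are used in clique heuristics [20] and for preconditioning [8]. Minimizing the number of deleted edges is NP-hard [15]. For inclusion-minimal deletion, the basic result is the following.

**Theorem 1.1** (Dearing, Shier, and Warner [10]). *A maximal chordal subgraph of a connected graph can be computed in time $\mathcal O(\Delta m)$.*

Further algorithms are due to Xue [20], to Berry, Heggernes, and Villanger [4], whose running time is $\mathcal O(nm)$, and to Bhowmick, Chen, and Halappanavar [5]. Dusart, Habib, and Corneil [12] gave a faster algorithm for cocomparability graphs. For general graphs, we know of no previous near-linear algorithm, nor of one running in time $\mathcal O(n^2)$.

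The algorithm of [10] keeps a clique for each unvisited vertex. For each edge, it tests whether the clique at one end is contained in the clique at the other end. These $m$ containment tests are the bottleneck, and our algorithm makes none.

### 1.3 Our results

**1. A near-linear algorithm.** Our main result is the following.

**Theorem 1.2.** *A maximal chordal subgraph of a graph with $n$ vertices and $m$ edges can be computed deterministically in time $\mathcal O(m+n\log n)$.*

The running time is linear whenever $m=\Omega(n\log n)$, and it is always $\mathcal O(n^2)$. We prove a more general statement in which the treewidth of the subgraph may be bounded by a given integer (Theorem 4.1).

**2. A greedy rule that guarantees maximality.** Call a clique of the part built so far *open* if it has an unvisited common neighbor. We show that repeatedly attaching a vertex to *any* inclusion-maximal open clique gives a maximal chordal subgraph (Theorem 3.2). This freedom allows us to maintain a single clique on a stack, instead of one clique per vertex.

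**3. Hardness of testing.** Deciding whether every edge of an $n$-vertex graph lies in a triangle reduces in time $\mathcal O(n^2)$ to testing the maximality of a chordal subgraph. It also reduces to testing the avoidability of a single vertex (Theorem 5.1).

### 1.4 Structure of the paper

Section 2 fixes notation and recalls two known facts about chordal graphs. Section 3 proves the greedy rule, and Section 4 implements it. Section 5 contains the reductions. Section 6 lists open problems.

## 2 Preliminaries

Graphs are finite, simple, and given by adjacency lists. We use the word RAM, and logarithms are to base 2.

For a set $D$ of vertices of a graph $F$, we write $N_F(D)$ for the set of vertices outside $D$ with a neighbor in $D$. A vertex is *complete to* a set $Q$ in $F$ if it is not in $Q$ and is adjacent in $F$ to every vertex of $Q$. The empty set is a clique.

A chordal graph has *width at most $k$* if it has no clique with more than $k+1$ vertices. Equivalently, it has treewidth at most $k$.

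For a sequence $v_1,v_2,\dots$ of distinct vertices, put $V_j=\{v_1,\dots,v_j\}$. The sequence $v_1,\dots,v_i$ is a *maximal neighborhood sequence* of $F$ if, for every $0\le j<i$, there is no $w\notin V_j$ with
$$N_F(v_{j+1})\cap V_j\subsetneq N_F(w)\cap V_j .$$
These are the initial segments of Maximal Neighborhood Search [9], which generalizes the searches used in [3] to find avoidable vertices.

The next two lemmas are known; see Shier [18], Tarjan and Yannakakis [19], and Corneil and Krueger [9]. We include proofs of the forms we need.

**Lemma 2.1.** *Let $F$ be chordal, let $D$ be a non-empty set inducing a connected subgraph, and let $S\subseteq N_F(D)$ be a clique. Then some vertex of $D$ is complete to $S$.*

*Proof.* Choose $w\in D$ with as many neighbors in $S$ as possible, and suppose that $w$ is not adjacent to some $s\in S$. Let $w=w_0,\dots,w_r$ be a shortest path in $F[D]$ from $w$ to a neighbor of $s$.

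Consider $t\in N_F(w)\cap S$, and let $w_j$ be its last neighbor on this path. If $j<r$, then $t,w_j,\dots,w_r,s$ form a hole. Hence $w_r$ is adjacent to every such $t$. It is also adjacent to $s$, contrary to the choice of $w$. ∎

**Lemma 2.2.** *Let $v_1,\dots,v_i$ be a maximal neighborhood sequence of a chordal graph $F$. Then $N_F(D)$ is a clique for every component $D$ of $F-V_i$. In particular, $N_F(w)\cap V_i$ is a clique for every $w\notin V_i$.*

*Proof.* We use induction on $i$. For $i=0$, all the sets $N_F(D)$ are empty.

For $i\ge1$, let $D$ be the component of $F-V_{i-1}$ containing $v_i$. By induction and Lemma 2.1, some $w\in D$ satisfies $N_F(w)\cap V_{i-1}=N_F(D)$. The set $N_F(v_i)\cap V_{i-1}$ is contained in $N_F(D)$, so by maximality it equals $N_F(D)$.

Thus $N_F(D)\cup\{v_i\}$ is a clique. It contains the neighborhood of every component of $F[D]-v_i$. The other components and their neighborhoods are unchanged. ∎

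## 3 A Greedy Rule for Maximal Chordal Subgraphs

Fix a graph $G=(V,E)$ and an integer $k\ge0$. Taking $k=n$ imposes no restriction on the width.

We visit the vertices one at a time, building a subgraph $H$ of $G$ on the visited vertices. When $v$ is visited, it is joined in $H$ to a set $C(v)$ of earlier vertices. Adjacency in $H$ between two visited vertices never changes afterwards.

**Definition 3.1.** A set $Q$ of visited vertices is *open* if it is a clique of $H$, it has at most $k$ vertices, and some unvisited vertex is complete to $Q$ in $G$.

The empty set is open as long as an unvisited vertex remains, so the following procedure is well defined.

> **Algorithm 1: Greedy Attachment**
>
> While there is an unvisited vertex:
> 1. Choose an inclusion-maximal open set $Q$.
> 2. Choose an unvisited vertex $v$ that is complete to $Q$ in $G$.
> 3. Visit $v$, with $C(v)=Q$.

**Theorem 3.2.** *Every execution of Algorithm 1 produces a graph $H$ that is maximal among the chordal spanning subgraphs of $G$ of width at most $k$.*

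*Proof.* Let $v_1,\dots,v_n$ be the visiting order. The earlier neighbors in $H$ of each vertex form a clique of size at most $k$. Considering the last vertex of a hole or of a clique shows that $H$ is chordal and has width at most $k$.

Let $F$ be a chordal graph of width at most $k$ with $H\subseteq F\subseteq G$. We prove by induction on $i$ that

1. $F[V_i]=H[V_i]$, and
2. $v_1,\dots,v_i$ is a maximal neighborhood sequence of $F$.

Both statements are trivial for $i=0$. Suppose that they hold for some $i<n$. For $w\notin V_i$, put $T(w)=N_F(w)\cap V_i$.

By Lemma 2.2, $T(w)$ is a clique of $F$, and by (1) it is a clique of $H$. Since $T(w)\cup\{w\}$ is a clique of $F$, we have $|T(w)|\le k$. Also, $w$ is complete to $T(w)$ in $G$. Therefore every set $T(w)$ is open after $i$ steps.

The set $C(v_{i+1})$ is a maximal open set at that time, so no $T(w)$ properly contains it. On the other hand, $H\subseteq F$ gives $C(v_{i+1})\subseteq T(v_{i+1})$. Hence $T(v_{i+1})=C(v_{i+1})$, and both statements follow for $i+1$.

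For $i=n$ we obtain $F=H$. ∎

**Remark 3.3.** It is not enough to choose $v$ first and then attach it to a maximal clique among its visited neighbors. Let $G$ be the complete graph on $a,b,c,d$ minus the edge $bc$, and visit the vertices alphabetically. Then an edge at $d$ is lost, although $G$ is chordal.

## 4 Computing a Maximal Chordal Subgraph

Theorem 1.2 is the case $k=n$ of the following result.

**Theorem 4.1.** *Given a graph $G$ and an integer $k\ge0$, one can compute deterministically, in time $\mathcal O(m+n\log n)$, a graph that is maximal among the chordal spanning subgraphs of $G$ of width at most $k$. The implied constant does not depend on $k$.*

### 4.1 The search

We grow an open set one vertex at a time. We do not leave an open set until all its unvisited common neighbors have been visited.

Let $Q$ be a clique of $H$ and let $Y$ be a set of unvisited vertices. A *pivot* for $(Q,Y)$ is a visited vertex that is complete to $Q$ in $H$ and has a neighbor in $Y$ in $G$. The algorithm consists of the call $\mathrm{Extend}(\emptyset,V)$.

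> **Algorithm 2:** $\mathrm{Extend}(Q,Y)$
>
> While $Y\ne\emptyset$:
>
> - If $|Q|<k$ and there is a pivot for $(Q,Y)$:
>   1. Let $x$ be the most recently visited pivot.
>   2. Set $Y'=Y\cap N_G(x)$, and remove $Y'$ from $Y$.
>   3. Call $\mathrm{Extend}(Q\cup\{x\},Y')$.
> - Otherwise, remove any vertex $v$ from $Y$ and visit it, with $C(v)=Q$.

**Lemma 4.2.** *Algorithm 2 carries out an execution of Algorithm 1.*

*Proof.* In every call, $Q$ is a clique of $H$ with at most $k$ vertices. Each iteration shrinks $Y$, and each recursive call enlarges $Q$. Thus the algorithm terminates, and each call, together with its descendants, visits exactly the vertices of its initial set $Y$.

It follows by induction that, at the start of each iteration, $Y$ is the set of *all* unvisited vertices complete to $Q$ in $G$. In particular, $Q$ is open.

Suppose that an open set $Q'$ properly contains $Q$. Then $|Q|<k$. Moreover, an unvisited vertex complete to $Q'$ belongs to $Y$, so every vertex of $Q'\setminus Q$ is a pivot. Hence the second branch is taken only when $Q$ is a maximal open set. ∎

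The *size* of a call is the cardinality of its initial set $Y$. Each unvisited vertex $w$ belongs to the current set $Y$ of exactly one unfinished call, its *home*.

A vertex moves only from a call to a child of that call, and never back. The cliques of the successive homes of $w$ grow from $\emptyset$ to $C(w)$, one vertex at a time. So $w$ has exactly $|C(w)|+1$ homes, and
$$\sum_{\text{calls}}\text{size}=\sum_{w\in V}\bigl(|C(w)|+1\bigr)\le m+n. \tag{1}$$
Every call has positive size, so (1) also bounds the number of calls.

### 4.2 Maintaining the pivots

For each unvisited vertex $w$, we keep a stack $L(w)$, initially empty. Writing $Q$ for the clique of the home of $w$, we maintain the following properties.

- **(L1)** The entries of $L(w)$ are visited neighbors of $w$ outside $Q$, in visiting order, with the latest on top.
- **(L2)** Every visited neighbor of $w$ that is complete to $Q$ in $H$ occurs in $L(w)$.
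- **(L3)** The top entry, if there is one, is complete to $Q$ in $H$.

Entries below the top need not be complete to $Q$. We examine an entry only when it reaches the top.

**Lemma 4.3.** *Assume (L1)–(L3). A pivot for $(Q,Y)$ exists if and only if $L(w)$ is non-empty for some $w\in Y$. In that case, the most recently visited pivot $x$ is the latest of the top entries of these stacks, and*
$$Y\cap N_G(x)=\{w\in Y:\ x\text{ is the top of }L(w)\}.$$

*Proof.* Every top entry is a pivot, by (L1) and (L3). Conversely, a pivot adjacent to $w\in Y$ occurs in $L(w)$ by (L2), and so is no later than its top. All the assertions follow. ∎

The next observation replaces a containment test by a single membership test.

**Lemma 4.4.** *Let $Q'$ be a non-empty clique of $H$, and let $z$ be its most recently visited vertex. A vertex $y\notin Q'$ visited before $z$ is complete to $Q'$ in $H$ if and only if $y\in C(z)$.*

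*Proof.* If $y$ is adjacent to $z$ in $H$, then $y\in C(z)$. Conversely, $C(z)\cup\{z\}$ is a clique of $H$ containing $Q'$. ∎

Membership in $C(z)$ can be tested in constant time by the standard uninitialized-array method [1, Exercise 2.12]. When $z$ is visited, we store $C(z)$ in an array. For each $y\in C(z)$, we write its position in entry $(z,y)$ of an uninitialized $n\times n$ table. To test $y$, we read that entry and check whether it is a valid position holding $y$. The total preparation time is $\mathcal O(m+n)$.

**Lemma 4.5.** *Properties (L1)–(L3) can be maintained in total time $\mathcal O(m+n)$.*

*Proof.* There are two kinds of event.

*A vertex $v$ is visited.* We push $v$ onto $L(w)$ for every unvisited neighbor $w$. The home of $w$ is the current call or one of its ancestors, so its clique is contained in $C(v)$. Thus $v$ is complete to that clique in $H$, and all three properties are preserved.

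*A call $\mathrm{Extend}(Q',Y')$ begins, where $Q'=Q\cup\{x\}$.* Let $z$ be the latest vertex of $Q'$. We find it by comparing $x$ with the latest vertex of $Q$, if there is one.

For each $w\in Y'$, the top of $L(w)$ is $x$, by Lemma 4.3. We pop it. All remaining entries are outside $Q'$ and were visited before $x$, hence before $z$. We continue to pop until the stack is empty or its top belongs to $C(z)$.

Property (L1) clearly holds. Lemma 4.4 gives (L3), and shows that no popped vertex is complete to $Q'$ in $H$. A vertex complete to $Q'$ is also complete to $Q$, so (L2) is preserved.

Each edge of $G$ causes exactly one push, so there are at most $m$ pops. Apart from the pops, a call spends constant time per vertex of its initial set. The bound follows from (1). ∎

### 4.3 Selecting the next pivot

It remains to find the latest top entry without scanning $Y$ in each iteration. We treat vertices visited during a call separately from those visited before it began.

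**Lemma 4.6.** *The iterations of Algorithm 2 can be implemented so that an iteration removing $t$ vertices from $Y$, in a call of size $s$, takes time*
$$\mathcal O\bigl(t\,(1+\log(s/t))\bigr).$$
*This excludes recursive calls and further work taking $\mathcal O(m+n)$ time over the whole execution.*

*Proof.* We record the home of each unvisited vertex, so membership in $Y$ takes constant time. The cliques of the unfinished calls are stored together on one stack. Copying $Q$ into $C(v)$ takes total time $\mathcal O(m+n)$. Each call also has the following two structures.

*A stack $R$ of pairs.* It is initially empty. Whenever a vertex $v$ is visited, we push $(v,w)$ onto the stack $R$ of the home of $w$, for each unvisited neighbor $w$. Altogether $m$ pairs are pushed.

*A complete binary tree of depth $h=\lceil\log s\rceil$.* It is built after the pops at the beginning of the call. Each $w\in Y$ has a leaf, whose key is the visiting number of the top of $L(w)$, or $0$ if $L(w)$ is empty. Unused leaves have key $-1$. Each internal node holds the maximum of the keys of its children. A leaf key changes only when its vertex leaves $Y$, at which point it becomes $-1$. By (1), building all these trees takes time $\mathcal O(m+n)$.

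Consider an iteration. If $|Q|=k$, we find a vertex of $Y$ by descending the tree along maximum keys. Suppose that $|Q|<k$. We first pop pairs $(v,w)$ from $R$ for as long as the top pair has $w\notin Y$.

Every vertex $w$ still in $Y$ has had this call as its home since the call began. Hence $L(w)$ consists of its contents when the tree was built, followed by the neighbors of $w$ visited since then. Each such neighbor $v$ is recorded by a pair $(v,w)$ still on $R$, because a pair is popped only if its second vertex has left $Y$ or is about to leave.

**Case 1:** *$R$ is non-empty.*

Let $x$ be the first vertex of its top pair. The pairs are ordered by the visiting times of their first vertices, so $x$ is the latest top entry among the stacks of $Y$. We pop all pairs with first vertex $x$. Their second vertices that lie in $Y$ form $Y'$, by Lemma 4.3.

**Case 2:** *$R$ is empty.*

The stacks of the vertices in $Y$ have not changed since the tree was built, so their keys are accurate. If the root has key $0$, there is no pivot, and a single descent finds a vertex of $Y$ to visit. Otherwise the root identifies the required pivot $x$. We list $Y'$ by descending into all nodes with the same key as the root.

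In every case, we finish by setting the keys of the $t$ removed leaves to $-1$ and recomputing their ancestors level by level, each ancestor once. Pops from $R$ cost $\mathcal O(m)$ over the whole execution. The remaining work is proportional to the number of nodes on the paths from these $t$ leaves to the root. This number is at most
$$\sum_{j=0}^{h}\min\{2^j,t\}\le 2t+t\bigl(h-\lfloor\log t\rfloor\bigr)\le t\bigl(4+\log(s/t)\bigr). \qquad ∎$$

*Proof of Theorem 4.1.* Correctness follows from Theorem 3.2 and Lemma 4.2.

For the running time, divide the cost of each iteration in Lemma 4.6 equally among the $t$ vertices that it removes. Fix a vertex $w$ and put $r=|C(w)|$. Let $s_0=n,s_1,\dots,s_r$ be the sizes of its successive homes, and put $s_{r+1}=1$.

The iteration that removes $w$ from its home of size $s_i$ removes exactly $s_{i+1}$ vertices. Up to a constant factor, the total charge to $w$ is therefore
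$$\sum_{i=0}^{r}\Bigl(1+\log\frac{s_i}{s_{i+1}}\Bigr)=|C(w)|+1+\log n .$$
Summing over $w$ gives $\mathcal O(m+n\log n)$. By Lemmas 4.5 and 4.6, all other work takes linear time. ∎

**Remark 4.7.** The membership table reserves $n^2$ words, of which at most $m$ are written. Everything else uses $\mathcal O(m+n)$ space. Storing each $C(z)$ in a static perfect hash table [13] gives linear space and expected time $\mathcal O(m+n\log n)$. Sorted arrays and binary search give linear space and deterministic time $\mathcal O((m+n)\log n)$.

The reverse of the visiting order is a perfect elimination ordering of $H$. Thus a maximum weight clique and an optimal coloring of $H$ are available in linear additional time [14].

## 5 Testing Maximality and Avoidability

Our algorithm never tests whether an omitted edge could be restored. The following reductions indicate why this matters. Whether every edge of a graph lies in a triangle can be decided by squaring its adjacency matrix, but no $\mathcal O(n^2)$-time algorithm is known to us.

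We use a result of Rose, Tarjan, and Lueker [17]: if $H\subsetneq F$ are chordal graphs on the same vertex set, then $F-e$ is chordal for some $e\in E(F)\setminus E(H)$. Applying it repeatedly shows that $H+e$ is chordal for some $e\in E(F)\setminus E(H)$.

**Theorem 5.1.** *Given a graph $J$ with $n$ vertices, one can construct in time $\mathcal O(n^2)$ a graph $G$ with a chordal spanning subgraph $H$, and a graph $G'$ with a vertex $v$, both on $\mathcal O(n)$ vertices, such that the following are equivalent:*

1. *Every edge of $J$ lies in a triangle.*
2. *$H$ is a maximal chordal subgraph of $G$.*
3. *$v$ is avoidable in $G'$.*

*Proof.* Let $V(J)=\{1,\dots,n\}$. The graph $H$ consists of a clique $\{c_0,c_1,\dots,c_n\}$ and an independent set $\{a_i,b_i:1\le i\le n\}$, with
$$N_H(a_i)=\{c_l: l\in N_J(i)\},\qquad N_H(b_i)=\{c_0,\dots,c_n\}\setminus N_H(a_i).$$
This is a split graph, so it is chordal. Obtain $G$ by adding the edge $a_ib_j$ whenever $ij\in E(J)$.

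Consider such an edge $a_ib_j$. If $i$ and $j$ have a common neighbor $l$, then $a_i,c_l,c_0,b_j$ form a hole in $H+a_ib_j$. Otherwise $N_H(a_i)\subseteq N_H(b_j)$. The neighborhood of $a_i$ in $H+a_ib_j$ is then a clique, so that graph is chordal. By the result quoted above, (1) and (2) are equivalent.

The graph $G'$ has vertices $v,p_1,\dots,p_n,q_1,\dots,q_n$ and the following edges:

- $vp_i$ for all $i$;
- $p_ip_j$ for distinct $i,j$ with $ij\notin E(J)$;
- $p_iq_l$ whenever $il\in E(J)$.

The induced three-vertex paths centered at $v$ are the paths $p_i,v,p_j$ with $ij\in E(J)$. The remaining vertices of a hole through such a path must lie in the independent set $\{q_1,\dots,q_n\}$. So a hole exists exactly when $i$ and $j$ have a common neighbor in $J$. Hence (1) and (3) are equivalent. ∎

## 6 Conclusion

We have reduced the time for finding a maximal chordal subgraph from $\mathcal O(\Delta m)$ to $\mathcal O(m+n\log n)$. As with avoidable vertices, a graph search finds a solution faster than we know how to test a proposed one.

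We have not obtained linear time on very sparse graphs. The term $n\log n$ arises only from selecting among pivots visited before the current call began. Can it be removed?

Our algorithm also relies on choosing its own solution. By Theorem 5.1, extending a *prescribed* chordal subgraph to a maximal one in time $\mathcal O(n^2)$ would give a quadratic test for whether every edge lies in a triangle. Such extensions are needed when listing all maximal chordal subgraphs [7]. Can they be computed in matrix multiplication time?
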